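\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Fix{\operatorname{Fix}}
\newcommand{\qed}{\hfill\hbox{\rule[-2pt]{6pt}{6pt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf{Ultradiscrete maps of zero entropy and pencils of invariant polygons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the integrability of piecewise linear area-preserving maps of the plane with integer slopes and rational parameters, under which bounded sets have bounded orbits.
Such a map has zero topological entropy if and only if it has no saddle, and if and only if near every rational point it is periodic or preserves pencils of polygons.
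Each polygon, convex or concave, is a cycle on a member of a pencil of tropical curves.
An iterate of the map is a translation on the tropical Jacobian of the polygon and is solved by the ultradiscrete theta function.
The tropical description of the ultradiscrete QRT maps and of the Brown map thus extends, on an open dense subset of the plane, to every map of zero entropy in this class.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many ultradiscrete equations of second order define a map $(x,y)\mapsto(\bar x,\bar y)$ of the form
\begin{align}
\bar x=f_{1}(y)-x
\qquad
\bar y=f_{2}(\bar x)-y,
\label{eq:map}
\end{align}
where $f_{1}$ and $f_{2}$ are tropical rational functions, that is, differences of tropical polynomials.
The best understood among them are the ultradiscrete QRT (uQRT) maps \cite{QCS01}.
They preserve convex polygons, and Nobe identified them with additions on tropical elliptic curves \cite{Nobe08}.
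In \cite{Nobe11} he treated the Brown map, $f_{1}=f_{2}=|\cdot|$, which has period nine and preserves concave nonagons.
By combining two tropical elliptic pencils he linearized this map on a tropical Jacobian and solved it by the ultradiscrete theta function.
His construction rests on a sufficient condition for integrability, and a search with that condition produced no further map of the Brown type.

Many more examples are now known.
Cairns, Nikolayevsky and Rossiter described the periodic conewise linear maps with integer coefficients by means of invariant polygons \cite{CNR14}.
Zolkin, Kharkov and Nagaitsev found over a hundred integrable families by a computer search restricted to polygonal invariants \cite{ZKN22,ZKN23}.
These works do not explain why invariant curves should be polygons, or which maps possess them.
Growth of slopes and singularity confinement have been studied as tests of ultradiscrete integrability \cite{TK99,JL05,HP07}, but to our knowledge no such test has been proved to yield invariant curves.
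For birational maps of surfaces, unbounded subexponential degree growth forces an invariant fibration \cite{DF01}.
For general area-preserving maps of the sphere, zero entropy gives a topological decomposition into annuli \cite{FH12,LCT18}.
We prove a counterpart for ultradiscrete maps, which needs no birational lift.

A homeomorphism $\Phi$ of $\R^{2}$ is called \emph{unimodular} if the plane is a union of finitely many rational convex polygons, possibly unbounded, on each of which
\begin{align*}
\Phi(P)=AP+b
\qquad
A\in SL_{2}(\Z),\quad b\in\Q^{2}.
\end{align*}
Every map \eqref{eq:map} with rational parameters is unimodular.
We call $\Phi$ \emph{stable} if $\bigcup_{n\in\Z}\Phi^{n}(B)$ is bounded for every bounded set $B$.
This holds whenever invariant closed curves surround every bounded set.
A \emph{saddle} is a fixed point of some $\Phi^{n}$ near which $\Phi^{n}$ is affine with $|{\rm trace}|>2$.

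A \emph{pencil of polygons} is a family $\{\Upsilon_{\kappa}\}_{0<\kappa\leq\kappa_{0}}$ of disjoint simple closed polygons with vertices
\begin{align}
\mathcal{V}_{i}=z_{i}+\kappa w_{i}
\qquad
z_{i},w_{i}\in\Q^{2}
\quad(i\in\Z/N\Z),
\label{eq:pencil}
\end{align}
such that the edge from $\mathcal{V}_{i}$ to $\mathcal{V}_{i+1}$ has a constant primitive direction $d_{i}\in\Z^{2}$ and $|\det(d_{i},w_{i})|=1$.
Thus every edge moves parallel to itself with unit lattice speed.
Convexity is not required, and consecutive edges may be collinear.
The closed path through the $z_{i}$, which may be a single point, is the \emph{base}.
The pencil is \emph{invariant} if some $\Phi^{p}$ ($p\geq1$) maps each $\Upsilon_{\kappa}$ onto itself.

\begin{theorem}
\label{thm:main}
For a stable unimodular map $\Phi$ the following are equivalent.
\begin{enumerate}
\item[(a)] The topological entropy of $\Phi$ is zero on every compact invariant set.
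\item[(b)] $\Phi$ has no saddle.
\item[(c)] Every $z\in\Q^{2}$ lies on the base of an invariant pencil of polygons, and a neighborhood of $z$ is covered by finitely many invariant pencils together with the fixed point set of one iterate of $\Phi$.
\item[(d)] For every $z\in\Q^{2}$ there is a tropical rational function $G$ with $G\circ\Phi=G$ which is not constant on any neighborhood of $z$.
\end{enumerate}
\end{theorem}

Under these conditions there is an open dense set containing $\Q^{2}$ in which every point is periodic or lies on an invariant polygon.
On each such polygon we linearize the map (theorem \ref{thm:lin}) and solve the initial value problem (theorem \ref{thm:sol}).
The Brown map is the case of a single pencil based at the origin.
The conditions can also fail within the family \eqref{eq:map}: for $f_{1}=f_{2}=|\cdot|+1$ the map is stable and has saddles \cite{Devaney84}.

\begin{corollary}
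\label{cor:tests}
A stable unimodular map $\Phi$ satisfies (a)--(d) in each of the following cases.
\begin{enumerate}
\item The slopes of $\Phi^{n}$ grow subexponentially in $n$.
\item $\Phi$ has a continuous first integral whose level sets are locally finite graphs.
\end{enumerate}
\end{corollary}

The first part turns the low-growth test into a theorem.
The second shows that in this class the existence of a first integral of that kind already forces invariant polygons.

\section{Geometry of periodic points}
\label{sec:local}
From now on $\Phi$ is stable and unimodular, and $F$ denotes a positive iterate of $\Phi$.
If $q$ is a multiple of all denominators of the vectors $b$, then $\Phi$ permutes the lattice $\frac{1}{q}\Z^{2}$ with bounded orbits.
Hence \emph{every rational point is periodic}.

Let $z\in\Fix F$.
For small $v$ we have $F(z+v)=z+g(v)$, where the \emph{germ} $g$ is a homeomorphism given by matrices of $SL_{2}(\Z)$ on finitely many rational cones.
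Such a map induces a homeomorphism of the circle of rays with rational rotation number (\cite{GS87}; see corollary 8.3 in \cite{DL16} for this formulation).
After replacing $F$ by an iterate we may therefore assume that $g$ maps some ray onto itself.
We then call $z$ \emph{non-rotating}.
We identify a neighborhood of $z$ with a neighborhood of the origin.

On each cone of linearity, $g$ is the identity or has at most two invariant rays.
The rays which are not invariant thus form finitely many invariant open sectors, which we call \emph{moving sectors} with apex $z$.
In a moving sector $S$ all rays move away from one boundary ray, the \emph{incoming} ray, and toward the other, the \emph{outgoing} ray.
The two may coincide.
Next to each of them we fix a narrow cone in $S$ on which $g$ is a single matrix $A\neq I$.
Let $\mu>0$ be the eigenvalue of $A$ along the ray.
There are two cases.
\begin{itemize}
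\item \emph{Parabolic ray}, $\mu=1$.
The ray is rational and pointwise fixed.
In suitable lattice coordinates, with $t>0$ in the narrow cone,
\begin{align}
A(s,t)=(s+kt,t)
\qquad
k\in\Z_{>0}.
\label{eq:shear}
\end{align}
We have $s>0$ on the ray if it is outgoing, and $s<0$ if it is incoming.
\item \emph{Hyperbolic ray}, $\mu\neq1$.
Since $\mu+\mu^{-1}$ is an integer, $\mu$ and the slope of the ray are irrational.
Hence $g=A$ on both sides of the ray, and both sides are moving sectors.
The ray is outgoing if $\mu>1$ and incoming if $\mu<1$.
The apex $z=(I-A)^{-1}b$ is rational.
\end{itemize}
Points near $z$ which lie neither in a moving sector nor on a hyperbolic ray are fixed.

A hyperbolic ray with direction $e$ extends uniquely to a \emph{branch} $W:(0,\infty)\to\R^{2}$ by
\begin{align*}
W(\tau)=z+\tau e\quad\mbox{for small $\tau$}
\qquad
F(W(\tau))=W(\mu\tau).
\end{align*}
The branch is \emph{unstable} if $\mu>1$ and \emph{stable} if $\mu<1$.
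It is injective, bounded, and polygonal on compact intervals, and it contains no periodic point.
A saddle has branches for a suitable $F$.

We say that a set \emph{accumulates in} $S$ if it has points in $S$ arbitrarily near the apex.

\begin{lemma}
\label{lem:pass}
Let $S$ be a moving sector.
\begin{enumerate}
\item There is a constant $C$ such that the forward $g$-orbit of any $v\in S$ enters the outgoing cone without leaving the ball of radius $C|v|$, and then tends to infinity within distance $C|v|$ of the outgoing ray.
The same holds for the backward orbit and the incoming ray.
\item Let $X$ be $F$-invariant and let $R$ be a boundary ray of $S$.
Then $X$ accumulates in $S$ if and only if some point of $R$ near the apex is a limit of points of $X\cap S$.
In that case there are such points arbitrarily near the apex, and if $R$ is parabolic all its points near the apex are such limits.
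\end{enumerate}
\end{lemma}

(Proof)\qquad
Use the coordinates \eqref{eq:shear}, or eigencoordinates, in the two narrow cones.
In the incoming cone the coordinate along the ray decreases in modulus.
The rest of $S$ is crossed in a bounded number of steps.
In the outgoing cone the coordinate along the ray tends to infinity and the transverse one does not increase.
This proves the first part.
Along a hyperbolic ray the orbit advances by the factor $\mu$, and along a parabolic ray by steps of length $kt=O(|v|)$.
Following orbits away from the apex, or back toward it, gives the second part.
\qed

\medskip
Choose a finite rational convex cell decomposition of the plane such that $F$ is affine on each cell and $\Fix F$ is a subcomplex.
Any given rational point can be made a vertex.
Consider the finitely many moving sectors at the non-rotating vertices.

Suppose that the outgoing ray of such a sector $S$ is parabolic.
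It starts along an edge $E\subset\Fix F$, and $F$ is the shear \eqref{eq:shear} on the cell adjacent to $E$ on the side of $S$.
The edge is bounded, for otherwise this convex cell would contain a half-strip, and hence an unbounded half-orbit.
At its other end $E$ is the incoming ray of a moving sector on the same side, the \emph{successor} of $S$.
In the same way a sector with parabolic incoming ray has a unique predecessor.
The sectors therefore fall into sequences of two kinds:
\begin{itemize}
\item \emph{circuits}, which are cyclic and have only parabolic rays;
\item \emph{chains}, which begin with a stable branch and end with an unstable branch.
\end{itemize}
A chain may consist of one sector.
By lemma \ref{lem:pass} and \eqref{eq:shear}, an orbit passing sufficiently near the apex of a sector follows any prescribed finite number of its successors and predecessors as closely as we please.
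In particular, an invariant set which accumulates in one sector of a chain accumulates in all of them.

\section{Maps of zero entropy}
\subsection{Geometric construction}
\label{subsec:const}
We first attach a pencil to each circuit.
The obstruction is a transition map analogous to the Mather invariant in Thompson's groups \cite{BM14}.
When it is nontrivial we obtain a saddle by an argument in the spirit of the anti-integrable limit \cite{AA90}.

\begin{proposition}
\label{prop:circuit}
Suppose that $\Phi$ has no saddle.
Then the edges of any circuit of $F$ form the base of an $F$-invariant pencil of polygons.
In each sector of the circuit, the pencil covers all points near the apex.
\end{proposition}

(Proof)\qquad
Let $S_{i}$, with apex $z_{i}$, be the sectors in cyclic order.
Let $E_{i}$ be the edge from $z_{i-1}$ to $z_{i}$, and $L_{i}>0$ its lattice length.
Let $(s_{i},t_{i})$ be the coordinates \eqref{eq:shear} along $E_{i}$ with origin $z_{i}$, and let $A_{i}$ be the shear, with constant $k_{i}$.
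For the outgoing ray of $S_{i}$ we use $(s',t')=(s_{i+1}+L_{i+1},t_{i+1})$, which also have origin $z_{i}$.

\emph{Step 1: transition maps.}
Let $g$ be the germ at $z_{i}$.
For a vector $v$ in the half-plane $t_{i}>0$ put
\begin{align*}
M_{i}(v)=A_{i+1}^{-n}\,g^{2n}A_{i}^{-n}v.
\end{align*}
This is independent of $n$ for large $n$, locally uniformly in $v$.
The map $M_{i}$ is a homogeneous homeomorphism onto the half-plane $t'>0$.
It is locally given by finitely many integer matrices of determinant $\pm1$, and $M_{i}A_{i}=A_{i+1}M_{i}$.
In the coordinates $\theta=s/t$ and $I=1/t$ it reads
\begin{align*}
(\theta,I)\mapsto\left(m_{i}(\theta),\frac{I}{h_{i}(\theta)}\right),
\end{align*}
where $m_{i}$ and $h_{i}>0$ are continuous, and piecewise $m_{i}=(a\theta+b)/(c\theta+d)$ and $h_{i}=c\theta+d$.
The relation with the shears gives
\begin{align*}
h_{i}(\theta+k_{i})=h_{i}(\theta)
\qquad
m_{i}(\theta+k_{i})=m_{i}(\theta)+k_{i+1}.
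\end{align*}
Hence $m_{i}$ is increasing, $ad-bc=1$, $m_{i}'=h_{i}^{-2}$, and
\begin{align}
\int_{0}^{k_{i}}h_{i}(\theta)^{-2}d\theta=k_{i+1}.
\label{eq:mean}
\end{align}
If $h_{i}$ is constant then $c=0$ and $ad=1$ on each piece.
By integrality we then have
\begin{align}
h_{i}=1
\qquad
m_{i}(\theta)=\theta+\mbox{const}
\qquad
k_{i}=k_{i+1}.
\label{eq:trivial}
\end{align}

An orbit running close along $E_{i}$ is labelled by $(\theta\bmod k_{i},I)$ with $I$ large.
Its label along $E_{i+1}$ is
\begin{align}
\Psi_{i}(\theta,I)
=
\left(m_{i}(\theta)-\frac{L_{i+1}I}{h_{i}(\theta)},\ \frac{I}{h_{i}(\theta)}\right).
\label{eq:Psi}
\end{align}

\emph{Step 2: every $h_{i}$ is constant.}
Suppose not.
A map $\Psi_{i}$ satisfying \eqref{eq:trivial} can be absorbed into the preceding one, by adding constants to $m_{i-1}$ and $L_{i}$.
So we may assume that no $h_{i}$ is constant.
We go twice around the circuit and index the resulting maps by $i\in\Z/N\Z$.

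By \eqref{eq:mean}, $\rho_{i}=\sqrt{k_{i}/k_{i+1}}$ is an interior point of the range of $h_{i}$.
Only finitely many values of $h_{i}$ are taken at break points of $M_{i}$ or on intervals where $h_{i}$ is constant.
For small $\delta>0$ we can thus choose points $\theta_{i}^{0}$, away from the break points, with $h_{i}'(\theta_{i}^{0})\neq0$ and
\begin{align*}
h_{i}(\theta_{i}^{0})=
\begin{cases}
\rho_{i}e^{\delta}&\mbox{on the first turn}\\
\rho_{i}e^{-\delta}&\mbox{on the second turn}.
\end{cases}
\end{align*}
The product of these values is one, so there are $c_{i}>0$ with $c_{i}/c_{i+1}=h_{i}(\theta_{i}^{0})$.
For large $R$ choose integers $n_{i}$ with $n_{i}k_{i}=L_{i}c_{i}R+O(1)$.
For $(\theta_{i})$ in a small closed cube centered at $(\theta_{i}^{0})$ define
\begin{align*}
I_{i+1}
=
\frac{m_{i}(\theta_{i})-\theta_{i+1}+n_{i+1}k_{i+1}}{L_{i+1}}
=
c_{i+1}R+O(1).
\end{align*}
Then $I_{i}/I_{i+1}=h_{i}(\theta_{i}^{0})+O(1/R)$.
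For large $R$ the map $(\theta_{i})\mapsto\left(h_{i}^{-1}(I_{i}/I_{i+1})\right)$, formed with local inverses, sends the cube into itself.
At a fixed point, which exists by Brouwer's theorem, we have $\theta_{i}=\theta_{i}^{0}+O(1/R)$ and
\begin{align*}
\Psi_{i}(\theta_{i},I_{i})=(\theta_{i+1}-n_{i+1}k_{i+1},I_{i+1}).
\end{align*}
These are the labels of a periodic orbit of $F$.

Near a point of this orbit, the return map after two turns is a composition of the $\Psi_{i}$ and powers of the shears.
Each factor is locally affine in $(s,t)$.
The Jacobian matrix of \eqref{eq:Psi} at $(\theta_{i},I_{i})$ is
\begin{align*}
R\,a_{i}
\left(\begin{matrix}L_{i+1}&0\\-1&0\end{matrix}\right)+O(1)
\qquad
a_{i}=\frac{c_{i}h_{i}'(\theta_{i}^{0})}{h_{i}(\theta_{i}^{0})^{2}}\neq0.
\end{align*}
The return map therefore has trace $R^{N}\prod_{i}a_{i}L_{i+1}+O(R^{N-1})$.
For large $R$ we have found a saddle, contrary to the assumption.

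\emph{Step 3: the pencil.}
For $v\in S_{i}$ put $H(v)=t_{i}(g^{-n}v)$ with $n$ large.
This function is positive, homogeneous and $g$-invariant.
It equals $t_{i}$ on the incoming cone, and by \eqref{eq:trivial} it equals $t_{i+1}$ on the outgoing cone.
Between the two cones a single $n$ suffices.
So $H$ is continuous and is given on finitely many rational cones by primitive integer linear forms.

Extend $H$ by $t_{i}$ along each $E_{i}$.
We obtain an $F$-invariant function on a one-sided collar of the circuit.
Each sector, and each side of an edge, occurs at most once in the circuit.
Hence for small $\kappa>0$ the level set $H=\kappa$ is a simple closed polygon, invariant under $F$.
Its vertices are $z_{i}+\kappa w$, where $w$ lies on a rational ray and $H(w)=1$.
As the linear forms are primitive, these polygons form a pencil.
The last assertion follows from $0<H(v)\leq C|v|$.
\qed

\medskip
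At a point without moving sectors we use polygons of the kind considered in \cite{CNR14}.

\begin{lemma}
\label{lem:finite}
Let $z\in\Q^{2}$ have period $p$, and suppose that the germ $g$ of $\Phi^{p}$ at $z$ has finite order.
Then $z$ is the base of a $\Phi^{p}$-invariant pencil which covers a punctured neighborhood of $z$.
\end{lemma}

(Proof)\qquad
Take the break rays of $g$, the four coordinate rays, and all their images under $g$.
They cut the plane into convex rational cones, which $g$ permutes by matrices of $SL_{2}(\Z)$.
In each cone take the lattice points on the bounded edges of the convex hull of its nonzero lattice points.
We obtain a $g$-invariant cyclic sequence $w_{i}$.
The triangle $0,w_{i},w_{i+1}$ contains no other lattice point, so $|\det(w_{i},w_{i+1})|=1$.
The polygons with vertices $z+\kappa w_{i}$ and $d_{i}=w_{i+1}-w_{i}$ form the required pencil for small $\kappa$.
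\qed

\subsection{Pencils of tropical curves}
\label{subsec:trop}
The polygons just constructed need not be convex.
They nevertheless lie on a single pencil of tropical curves, of higher degree in general.

\begin{lemma}
\label{lem:trop}
Let $\{\Upsilon_{\kappa}\}_{0<\kappa\leq\kappa_{0}}$ be a $\Phi^{p}$-invariant pencil of polygons.
\begin{enumerate}
\item There are tropical polynomials $H_{1}$ and $H_{2}$ such that, for $0<\kappa<\kappa_{0}$, the polygon $\Upsilon_{\kappa}$ is the cycle $H_{1}=\kappa+H_{2}$ on the tropical curve given by $\max(H_{1},\kappa+H_{2})$.
\item For every point $z$ of the base there is a $\Phi$-invariant tropical rational function which is not constant near $z$.
\end{enumerate}
\end{lemma}

(Proof)\qquad
Put $H=\kappa$ on $\Upsilon_{\kappa}$.
Put $H=\kappa_{0}$ on the side of $\Upsilon_{\kappa_{0}}$ which does not contain the other polygons, and $H=0$ elsewhere.
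Then $H$ is continuous and $\Phi^{p}$-invariant.
On the region swept by the $i$th edge we have $H(P)=|\det(d_{i},P-z_{i})|$, so $H$ has finitely many affine pieces, all with integer gradient.
A continuous piecewise affine function on $\R^{2}$ is a maximum of minima of its affine pieces \cite{Ovchinnikov02}, and tropical rational functions are closed under $\max$ and $\min$.
Hence $H=H_{1}-H_{2}$ with tropical polynomials $H_{1}$ and $H_{2}$.
If $\max(H_{1},\kappa+H_{2})$ were affine near a point of $\Upsilon_{\kappa}$, then by convexity both arguments would equal it there, and $H$ would be locally constant.
This proves the first part.

Let $G_{j}$ be the $j$th largest of $H,H\circ\Phi,\ldots,H\circ\Phi^{p-1}$.
Each $G_{j}$ is tropical rational and $\Phi$-invariant.
If all of them were constant near $z$, then $H$ would take only finitely many values near $z$.
This is false, because $\Upsilon_{\kappa}$ approaches $z$ as $\kappa\to0$.
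\qed

\subsection{Integrability and entropy}
\label{subsec:entropy}
We need two more facts, proved in appendices \ref{app:branch} and \ref{app:saddle}.

\begin{proposition}
\label{prop:branch}
If some iterate of $\Phi$ has a branch, then $\Phi$ has positive topological entropy on a compact invariant set.
\end{proposition}

\begin{proposition}
\label{prop:saddle}
If $\Phi$ has positive topological entropy on a compact invariant set, then it has a saddle.
\end{proposition}

The analogue of proposition \ref{prop:branch} for smooth maps is false, as the separatrix of the pendulum shows.
Here separatrices are excluded by arithmetic (lemma \ref{lem:straight}).

\medskip
(Proof of theorem \ref{thm:main})\qquad
Assume (a).
By proposition \ref{prop:branch} no iterate has a branch, so there are no saddles and no chains.
Let $z\in\Q^{2}$, and choose $F$ for which $z$ is fixed and non-rotating.
If there is no moving sector at $z$, the germ of $F$ is the identity and lemma \ref{lem:finite} applies.
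Otherwise each of the finitely many moving sectors at $z$ belongs to a circuit, and is covered near $z$ by a pencil from proposition \ref{prop:circuit}.
The remaining points near $z$ are fixed by $F$.
This proves (c).

By lemma \ref{lem:trop}, (c) implies (d).

Let $z$ be a saddle with matrix $A$; it is a rational point.
Let $G$ be an invariant tropical rational function.
The gradients of $G$ near $z$ form a finite set which is invariant under ${}^{t}A$.
Since $A$ is hyperbolic they are all zero, and $G$ is constant near $z$.
Hence (d) implies (b).

Finally, (b) implies (a) by proposition \ref{prop:saddle}.
\qed

\medskip
(Proof of corollary \ref{cor:tests})\qquad
Suppose that there is a saddle.
The slopes of $\Phi^{n}$ grow exponentially at it, which excludes the first case.
In the second case a branch $W$ of the saddle lies in a level set.
Being bounded, it lies in a finite graph.
Being injective, it eventually moves monotonically in one edge, so $W(\tau)$ converges as $\tau\to\infty$.
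But by lemma \ref{lem:acc} below, $W$ returns arbitrarily near the saddle inside a moving sector, and by lemma \ref{lem:pass} it leaves a fixed neighborhood after each return.
This is a contradiction.
\qed

\subsection{Linearization on tropical Jacobians}
Let $\{\Upsilon_{\kappa}\}$ be a $\Phi^{p}$-invariant pencil, and write $\mathcal{V}_{i+1}-\mathcal{V}_{i}=\ell_{i}d_{i}$ with $\ell_{i}>0$.
As in \cite{Nobe08,Nobe11}, the total lattice length and the tropical Jacobian of $\Upsilon_{\kappa}$ are
\begin{align*}
\mathcal{L}=\sum_{i=1}^{N}\ell_{i}
\qquad
\mbox{and}
\qquad
J(\Upsilon_{\kappa})=\R/\mathcal{L}\Z.
\end{align*}
The Abel-Jacobi map $\eta:\Upsilon_{\kappa}\to J(\Upsilon_{\kappa})$ is the bijection
\begin{align*}
\eta(\mathcal{V}_{i}+u\,d_{i})=\ell_{1}+\cdots+\ell_{i-1}+u
\qquad
(0\leq u\leq\ell_{i}).
\end{align*}
It gives $\Upsilon_{\kappa}$ an addition $\oplus$ with identity element $\mathcal{V}_{1}$.
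Once the polygons are known, the linearization follows from the invariance of lattice length, as for convex ones \cite{Nobe08,Filip19}.

\begin{theorem}
\label{thm:lin}
Put $T=\Phi^{p}(\mathcal{V}_{1})$.
For every $P\in\Upsilon_{\kappa}$ we have $\Phi^{p}(P)=P\oplus T$, that is,
\begin{align*}
\eta(\Phi^{p}(P))=\eta(P)+\eta(T).
\end{align*}
For small $\kappa$, both $\mathcal{L}$ and $\eta(T)$ are affine functions of $\kappa$ with rational coefficients.
\end{theorem}

(Proof)\qquad
Matrices of $SL_{2}(\Z)$ send primitive vectors to primitive vectors, so $\Phi^{p}$ preserves lattice length on $\Upsilon_{\kappa}$.
It preserves the orientation of the plane, hence that of $\Upsilon_{\kappa}$.
It is therefore a translation of $J(\Upsilon_{\kappa})$.
By \eqref{eq:pencil} each $\ell_{i}$ is a rational affine function of $\kappa$.
For small $\kappa$ the same is true of the point $T$, which then stays on one edge.
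\qed

\medskip
In particular the rotation number $\eta(T)/\mathcal{L}$ is a fractional linear function of $\kappa$, in agreement with the formulae of \cite{ZKN22,ZKN23}.
For the pencil and the iterate of proposition \ref{prop:circuit} we have $\eta(T)=k\kappa$, where $k$ is the common shear constant.

\subsection{General solution}
We use the ultradiscrete theta function in the normalization
\begin{align*}
\vartheta(u)
=
-\frac{\mathcal{L}}{2}\min_{n\in\Z}\left(\frac{u}{\mathcal{L}}-\frac{1}{2}-n\right)^{2},
\end{align*}
which is $\Theta(u/\mathcal{L};\mathcal{L}/2)$ in the notation of \cite{Nobe11}.

\begin{theorem}
\label{thm:sol}
Let $P_{0}\in\Upsilon_{\kappa}$ and $u_{n}=\eta(P_{0})+n\eta(T)$.
For all $n\in\Z$ we have
\begin{align}
\Phi^{pn}(P_{0})
=
\frac{1}{2\mathcal{L}}\sum_{i=1}^{N}\ell_{i}(\mathcal{V}_{i}+\mathcal{V}_{i+1})
+
\sum_{i=1}^{N}(d_{i}-d_{i-1})\,\vartheta\left(u_{n}-\eta(\mathcal{V}_{i})\right).
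\label{eq:sol}
\end{align}
\end{theorem}

(Proof)\qquad
As distributions on $J(\Upsilon_{\kappa})$ we have
\begin{align*}
\vartheta''=\delta_{0}-\frac{1}{\mathcal{L}}
\qquad
\mbox{and}
\qquad
(\eta^{-1})''=\sum_{i}(d_{i}-d_{i-1})\,\delta_{\eta(\mathcal{V}_{i})}.
\end{align*}
Since $\sum_{i}(d_{i}-d_{i-1})=0$, the right-hand side of \eqref{eq:sol}, as a function of $u_{n}$, has the same second derivative and the same mean value as $\eta^{-1}$.
The two periodic functions are therefore equal.
Theorem \ref{thm:lin} completes the proof.
\qed

\medskip
For the Brown map, lemma \ref{lem:finite} at the origin gives the nonagon of \cite{Nobe11}, with $w_{1},\ldots,w_{9}$ equal to
\begin{align*}
(1,2),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1),\ (1,0),\ (2,1),\ (1,1).
\end{align*}
Here $p=1$, $\mathcal{L}=9\kappa$ and $T=\mathcal{V}_{6}$, so $\eta(T)=5\kappa$.
Formula \eqref{eq:sol} becomes $x_{n}=X(u_{n})$ and $y_{n}=X(u_{n}-2\kappa)$, where
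\begin{align*}
X(u)
=
\frac{4\kappa}{9}
&-\vartheta(u)+\vartheta(u-2\kappa)+\vartheta(u-3\kappa)-\vartheta(u-5\kappa)\\
&+\vartheta(u-6\kappa)-2\vartheta(u-7\kappa)+\vartheta(u-8\kappa).
\end{align*}
The solution in \cite{Nobe11} is a maximum of two combinations of theta functions; a single linear combination thus suffices.

\section{Concluding remarks}
We have shown that a stable unimodular map either has a saddle and positive entropy, or is described near every rational point by periodic motion and by translations on the tropical Jacobians of polygons.
For the stable maps with rational parameters among those built in \cite{Nobe11} from a pair of tropical elliptic pencils, this replaces a sufficient condition for integrability by a necessary and sufficient one.
Failure of the condition can always be certified by a finite computation, namely one rational periodic orbit and one trace.

Two questions remain open.
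First, theorem \ref{thm:main} describes an open dense set containing all rational points.
We have not proved that this set is the whole plane, or that finitely many pencils suffice in a bounded region.
Second, rationality of the parameters is used both for the density of periodic points and in lemma \ref{lem:straight}.
We do not know the correct statement for real parameters.

\appendix
\section{Proof of proposition \ref{prop:branch}}
\label{app:branch}
After the arithmetic lemma \ref{lem:straight}, we follow the method of Cartwright and Littlewood \cite{CL51}, Mather \cite{Mather81} and Oliveira \cite{Oliveira87} for producing homoclinic points (see also \cite{OC22}).
We then deduce entropy from topological crossings, as Burns and Weiss do for diffeomorphisms \cite{BW95}.
The known results on branches assume nondegenerate fixed points, whereas ours may form edges and have any number of sectors.
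We therefore give the arguments in full.

\begin{lemma}
\label{lem:straight}
If $W$ is a branch, no straight line contains $W(\tau)$ for all large $\tau$.
\end{lemma}

(Proof)\qquad
Each affine piece of $W$ is the image of a piece of the initial ray under a rational affine map.
It thus has the form $W(\tau)=q+\tau e'$, where $q\in\Q^{2}$ and $e'$ has irrational slope.
A line of irrational slope contains at most one rational point.
So two consecutive pieces on the same line have the same $q$, and by continuity the same $e'$.
If $W$ were eventually straight, it would be unbounded.
\qed

\medskip
Let $K\subset\R^{2}$ be a compact connected $F$-invariant set with more than one point.
Let $U$ be a component of its complement in the sphere $\R^{2}\cup\{\infty\}$; it is simply connected.
Choose a rational point $o\in U$ and replace $F$ by an iterate fixing $o$, so that $F(U)=U$.
A \emph{crosscut} is an open arc in $U$ whose two ends converge to points of $K$.
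A crosscut $\beta$ not containing $o$ divides $U$ into two domains.
We write $D(\beta)$ for the one without $o$.

\begin{lemma}
\label{lem:cross}
\begin{enumerate}
\item If $D(\beta)$ meets $F(D(\beta))$, then $\beta$ meets $F(\beta)$.
\item A branch of $F$ which meets $K$ is contained in $K$.
\end{enumerate}
\end{lemma}

(Proof)\qquad
If $\beta$ and $F(\beta)$ are disjoint, then $D(\beta)$ and $F(D(\beta))=D(F(\beta))$ are either disjoint, or nested with a difference that has interior points.
The difference of a set and its nested image contains no periodic point, while periodic points are dense.
This proves the first part.

Let a branch $W$ meet $K$ without lying in it.
The set of $\tau$ with $W(\tau)\in K$ is closed in $(0,\infty)$ and invariant under multiplication by $\mu^{\pm1}$.
A complementary interval gives a crosscut $\beta$ of some component $U$, and $\beta$ is disjoint from all its iterates.
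An iterate of $F$ which fixes both $o$ and a rational point of $D(\beta)$ contradicts the first part.
\qed

\begin{lemma}
\label{lem:acc}
Every branch $W$ accumulates in both sectors adjacent to its initial ray.
\end{lemma}

(Proof)\qquad
Replacing $\Phi$ by its inverse if necessary, we assume that $W$ is unstable.
Let $K$ be the closure of $W$.
Suppose that $W$ does not accumulate in an adjacent sector.
Near its apex this sector lies in a component $U$ of the complement of $K$.
By iteration, every compact arc of $W$ has a one-sided neighborhood in $U$.

\emph{Step 1: a fixed prime end.}
Seen from this side, $W$ defines an open arc $\hat W$ in the circle of prime ends of $U$.
The map $F$ acts on it by $\tau\mapsto\mu\tau$, so its endpoints are fixed.
Let $\xi$ be the endpoint at $\tau=\infty$.
By Carath\'eodory's theory (chapter 2 of \cite{Pommerenke92}), there are crosscuts $\sigma_{n}$ converging to a point $y\in K$ such that the $D(\sigma_{n})$ define a basis of neighborhoods of $\xi$.
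For large $n$, one end of $\sigma_{n}$ is a prime end $\hat W(a_{n})$, with $a_{n}\to\infty$ and $W(a_{n})\to y$.
As $\xi$ is fixed, lemma \ref{lem:cross} gives
\begin{align}
\sigma_{n}\cap F(\sigma_{n})\neq\emptyset,
\label{eq:meet}
\end{align}
and the same holds for every iterate of $F$.
Hence $y$ is fixed, and we may assume that it is non-rotating.

\emph{Step 2: along a subsequence, the $\sigma_{n}$ meet a moving sector $S$ at $y$ in which $K$ accumulates.}
The points $W(a_{n})$ are not fixed.
Along a subsequence they lie in one moving sector at $y$, in which case we are done, or on one hyperbolic ray $R$.
This ray is not unstable, for otherwise it would be the initial ray of $W$, and $a_{n}\to0$.
So $R$ is stable, and near $y$ it lies in $K$ by lemma \ref{lem:cross}.
Along a subsequence the $\sigma_{n}$ leave $W(a_{n})$ into the same sector $S$ adjacent to $R$.

Suppose that $K$ does not accumulate in $S$.
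Then an initial segment of $R$, seen from $S$, is an arc of prime ends of $U$.
This arc contains $\hat W(a_{n})$ for large $n$ and contains no fixed prime end, so it lies in $\hat W$.
It is connected and mapped into itself by $F$, so it contains $\hat W(\tau)$ for all $\tau\geq a_{n}$.
This contradicts lemma \ref{lem:straight}.

\emph{Step 3: a crosscut disjoint from its image.}
By lemmas \ref{lem:pass} and \ref{lem:cross}, both boundary rays of $S$ lie in $K$ near $y$.
Hence $\sigma_{n}\subset S$ for large $n$.
Take $v\in K\cap S$ very near $y$.
Moving it along its orbit, we may assume that a bounded number of forward or backward steps takes it into either narrow cone.

Let $F^{j}(v)$ lie in the outgoing cone.
Join it to the outgoing ray by the open segment on which the coordinate along the ray is constant.
In both the parabolic and the hyperbolic case this segment is disjoint from its image.
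Let $\beta_{+}$ be its preimage under $F^{j}$.
Construct $\beta_{-}$ from the incoming cone in the same way.
Then
\begin{align}
\beta_{\pm}\cap F(\beta_{\pm})=\emptyset.
\label{eq:free}
\end{align}
The arc $\beta_{-}\cup\{v\}\cup\beta_{+}$ meets each ray of $S$ exactly once.
It cuts off a small region of $S$ which does not contain $o$ and contains $\sigma_{n}$ for large $n$.
The boundary of this region lies in $K\cup\beta_{-}\cup\beta_{+}$.

In a simply connected domain, if a closed set separates two points then so does one of its components.
Hence some crosscut $\beta$, contained in $\beta_{+}$ or in $\beta_{-}$, satisfies $\sigma_{n}\subset D(\beta)$.
By \eqref{eq:meet} and lemma \ref{lem:cross}, $\beta$ meets $F(\beta)$.
This contradicts \eqref{eq:free}.
\qed

\medskip
Two polygonal curves \emph{cross} if they have compact subarcs which intersect in a single point or arc, interior to both, where one curve passes from one side of the other to the opposite side.

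\begin{lemma}
\label{lem:homo}
If a chain of $F$ begins with the stable branch $V$ and ends with the unstable branch $W$, then $W$ crosses $V$.
\end{lemma}

(Proof)\qquad
Let $\nu<1<\mu$ be the eigenvalues of $V$ and $W$.
By lemma \ref{lem:acc}, both branches accumulate in the first sector $S$ of the chain.

\emph{Step 1: $W$ meets $V$.}
Suppose not.
By lemma \ref{lem:pass} we can scale the parameter of $V$ so that $V(0,2]$ is a short straight segment and $V(1)$ is a limit of points of $W\cap S$.
Take a very short segment from $V(1)$ to such a point.
Let $a$ be the least parameter for which $W(a)$ lies on it, and let $\sigma$ be the subsegment from $V(1)$ to $W(a)$.
Then $\sigma$ and $F(\sigma)$ are disjoint, contain no fixed point, and meet $V(0,2]$ only at their initial points.

Join the apexes of $V$ and $W$ by a simple path in $\Fix F$, possibly a single point.
Together with $V(0,1]$, $\sigma$ and $W(0,a]$, it forms a Jordan curve $\Gamma$.
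Let $\Delta$ be the complementary domain adjacent to $V(0,1)$ on the side of $S$.
For $\tau$ slightly greater than one, $V(\tau)$ lies in the other domain.
Since $V$ accumulates in $S$, it has points in $\Delta$.
So there is a least $b>1$ with $V(b)\in\Gamma$.
Necessarily $V(b)\in\sigma\setminus\{V(1)\}$, and $V(0,b)$ is disjoint from $\Delta$.

The segment $F(\sigma)$ misses $W(0,a]$, because $\sigma$ misses $W(0,a/\mu]$.
It thus meets $\Gamma$ only at its initial point $V(\nu)$, and otherwise lies in $\Delta$.
Hence $V(\nu b)\in\Delta$, which is impossible since $\nu b<b$.

\emph{Step 2: some intersection is a crossing.}
Let $W(a_{0})=V(b_{0})$.
The set of $\tau\geq a_{0}$ with $W(\tau)\in V(0,b_{0}]$ is closed and contains all $\mu^{n}a_{0}$ with $n\geq0$.
It is not all of $[a_{0},\infty)$, since an injective path in a polygonal arc is eventually straight.
A complementary interval gives a simple closed polygon $\Gamma$, made of one compact arc of $W$ and one of $V$.

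Let $n$ be a large multiple of the period of a rational point inside $\Gamma$.
The polygons $\Gamma$ and $F^{n}(\Gamma)$ use disjoint parameter intervals of $W$, and likewise of $V$.
So they are distinct, and they meet only where the interior of the $W$-arc of one meets the interior of the $V$-arc of the other.
The discs they bound have equal area and a common interior point.
Hence $F^{n}(\Gamma)$ has points both inside and outside $\Gamma$.
It passes from one side to the other along one of the finitely many components of $\Gamma\cap F^{n}(\Gamma)$, and there $W$ crosses $V$.
\qed

\medskip
We now prove the proposition.
Fix an iterate $F$ with a branch, and a cell decomposition in which its apex is a vertex.
There are finitely many chains, and at least one.
Let $W$ range over their unstable branches.
By lemma \ref{lem:homo}, each $W$ crosses a stable branch $V$.
Applying a power of $F$, we move the crossing into the straight initial part of $V$.
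We thus find a small open parallelogram $B_{W}$ around a piece of that ray, on whose closure $F$ is affine and has no fixed point, and an arc $W^{*}\subset W\cap B_{W}$ with endpoints on opposite sides of the ray.

Call an arc \emph{admissible} if it lies in some $B_{W}$ and its endpoints are on opposite sides of the ray, at distance greater than $\delta_{0}$ from it.
We take $\delta_{0}>0$ so small that every $W^{*}$ is admissible.
We claim that there are $N$ and $\delta_{1}>0$ such that every admissible arc has two subarcs, at distance at least $\delta_{1}$ from each other, whose images under $F^{N}$ are admissible.

Fix $B_{W}$ and one side of its ray.
This side is the first sector of a chain, which ends with an unstable branch $W_{1}$, of eigenvalue $\mu$ say.
Write $W_{1}^{*}=F^{j}(W_{1}[a,b])$, with $W_{1}[a,b]$ in the straight initial part.
Consider the points $P\in\overline{B_{W}}$ on the chosen side whose distance from the ray lies in $(0,\delta]$, where $\delta<\delta_{0}$ is small.
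The orbit of $P$ follows the chain, passes near the apex of $W_{1}$, and leaves along $W_{1}$.
During this last stage the eigencoordinate of $F^{n}(P)$ along $W_{1}$ is $\mu^{n-r(P)}$, and the transverse one tends to zero uniformly with $\delta$.
The function $r$ so defined is continuous, and tends to $\infty$ uniformly as $P$ approaches the ray.

An admissible arc in $B_{W}$ contains a subarc which runs through such points from the ray to distance $\delta$.
Let $n$ be so large that $\mu^{n-r}>b$ at all points at distance $\delta$.
Then on a smaller subarc $\gamma$ the function $\mu^{n-r}$ runs from $a$ to $b$ within $[a,b]$.
The arc $F^{n+j}(\gamma)$ lies near $W_{1}^{*}$, with endpoints near those of $W_{1}^{*}$.
It is therefore admissible, provided that $\delta$ was chosen small enough.
Moreover $r\leq n-\log_{\mu}a$ on $\gamma$, so the distance from $\gamma$ to the ray has a positive lower bound independent of the original arc.
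Since any large $n$ will do, we can take the same $N=n+j$ for both sides of all the parallelograms.
This proves the claim.

By induction, an admissible arc contains $2^{m}$ points, any two of which are at least $\delta_{1}$ apart at one of the times $0,N,\ldots,(m-1)N$.
By stability their orbits lie in one compact $\Phi$-invariant set.
On this set $F$ has entropy at least $(\log2)/N$, so $\Phi$ has positive entropy.
\qed

\section{Proof of proposition \ref{prop:saddle}}
\label{app:saddle}
We use the following result of Buzzi (section 2.2 of \cite{Buzzi09}).
Let a homeomorphism of a square be affine on each triangle of a finite triangulation, and take an ergodic invariant probability measure of positive entropy.
Then for almost every $P$ the orbit avoids the edges.
The points with the same future itinerary through the closed triangles form a segment containing $P$ in its interior, and so do the points with the same past itinerary.
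The directions of these stable and unstable segments are invariant, and have a negative and a positive Lyapunov exponent, respectively.

Let $\Phi$ have positive entropy on the compact invariant set $X$.
By the variational principle, $X$ carries an ergodic measure of positive entropy.
Take a square $Q$ containing $X$ in its interior.
By the piecewise linear Schoenflies theorem, $\Phi|_{Q}$ extends to a piecewise affine homeomorphism of a larger square.
We apply Buzzi's result to this extension, with $Q$ a union of triangles.
The triangles visited by a typical orbit in $X$ lie in $Q$, where the extension equals $\Phi$.

Let $P$ be a typical point, with unit stable and unstable vectors $e_{s}$ and $e_{u}$.
By Poincar\'e recurrence there are $\ell>0$ and a sequence $n\to\infty$ along which $P'=\Phi^{n}(P)\to P$, the unit unstable vector $e_{u}'$ at $P'$ tends to $e_{u}$, and the unstable segment of $P'$ extends at least $\ell$ on both sides.
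Decreasing $\ell$, we may assume that the stable segment of $P$ extends at least $\ell$ on both sides within the triangle of $P$.
Let $M$ be the derivative of $\Phi^{n}$ at $P$.
Then $Me_{s}\to0$, and $Me_{u}=\Lambda e_{u}'$ with $|\Lambda|\to\infty$.
Computing in the basis $e_{s},e_{u}$, we find $|{\rm trace}\,M|\to\infty$.

The points which visit the same first $n$ closed triangles as $P$ form a convex set, on which $\Phi^{n}$ is affine.
This set contains $P\pm\ell e_{s}$ and $P\pm\ell e_{u}/\Lambda$.
It thus contains the rhombus
\begin{align*}
P+\alpha e_{s}+\beta\frac{e_{u}}{\Lambda}
\qquad
|\alpha|+|\beta|\leq\ell.
\end{align*}
A point of the rhombus is fixed by $\Phi^{n}$ if and only if
\begin{align*}
\alpha\left(e_{s}-Me_{s}\right)-\beta\left(e_{u}'-\frac{e_{u}}{\Lambda}\right)=P'-P.
\end{align*}
The two vectors in parentheses tend to the basis $e_{s},e_{u}$, and the right-hand side tends to zero.
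For large $n$ there is therefore a solution in the interior of the rhombus, and it is a saddle.
\qed

\end{document}
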